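\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\bmin}{b_{\min}}

\title{An Elementary Proof of the Central Limit Theorem\\ for First-Price Pacing Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-price pacing equilibrium (FPPE) describes an advertising market in which budgets are enforced by scaling down bids. Liao and Kroer (2023) showed that the pacing multipliers and the revenue of a market with sampled items are consistent, asymptotically linear estimators of their values in the limit market. Their proof combines a general theorem on constrained $M$-estimators with VC and Donsker theory.

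We give a short proof of the full theorem from the definition of equilibrium. One deterministic inequality bounds the distance to the observed equilibrium by the error in the budget conditions, and also linearizes revenue. We round the claimed linear approximation to a grid and check, by one mean and variance calculation, that its budget error is small. The proof uses no convex program, no uniform convergence and no argmin theorem. It also covers markets where strict complementary slackness fails.
\end{abstract}

\section{Introduction}

Suppose an advertising platform runs an A/B test and sees higher revenue in one arm. To decide whether the gain is real, it needs to know how much revenue fluctuates by chance. Treating the prices of impressions as independent observations gives the wrong answer. An advertiser who wins more than expected must bid less to stay within budget, and this changes the prices of other impressions.

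The FPPE model of \citet{conitzer2022} captures this feedback. Every buyer multiplies her values by one number, her \emph{pacing multiplier}, and submits the results as bids in first-price auctions. In equilibrium nobody overspends, and only buyers who spend their whole budget scale down their bids. \citet[Theorem~1]{liao2023} proved a central limit theorem (CLT) for the multipliers and the revenue when items are sampled at random. Their confidence intervals and A/B tests rest on it.

The theorem faces two obstacles: auction outcomes jump as the multipliers vary, and some multipliers sit at their upper bound of one. The original proof handles these with empirical process theory and a theorem of \citet{shapiro1989}. A shorter route is available through the asymptotics of convex $M$-estimators \citep{hjort1993,brunel2025}. Both routes approximate a random function uniformly and then locate the solution of an optimization problem. This suggests the question:
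\begin{center}
\fbox{\parbox{.8\textwidth}{\emph{Can the CLT be proved by writing down the answer and checking that it nearly satisfies the budget conditions?}}}
\end{center}
We show that it can, in three parts.

\paragraph{A stability inequality for FPPE.}
Multipliers that nearly satisfy the budget conditions of the observed market are near its equilibrium (Lemma~\ref{lem:stab}). The inequality holds for every sample and allows ties and unpaced buyers. Applied at the limit equilibrium, it gives consistency and reduces the CLT for revenue to the CLT for the multipliers.

\paragraph{A proof of the CLT by verification.}
We apply the same inequality at the claimed linear approximation, rounded to a grid. With high probability the rounded point lies in a fixed finite set. Hence auction outcomes need to be expanded only along deterministic sequences, which takes a mean and a variance (Lemma~\ref{lem:local}). This proves the theorem of Liao and Kroer under its original assumptions (Theorem~\ref{thm:clt}). The probabilistic tools are bounded convergence, Chebyshev's inequality and the i.i.d.\ CLT.

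\paragraph{Markets with degenerate buyers.}
After changing the linear approximation to a piecewise linear one, the same proof recovers the limit law that \citet{liao2024a} obtained without strict complementary slackness (Theorem~\ref{thm:deg}).

\medskip\noindent\textbf{Notations.}
We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $A^\dagger$ for the Moore--Penrose inverse. The product $x\odot v$ and the quotient $b/\beta$ of vectors are taken entrywise. The symbols $o_p$ and $O_p$ refer to $t\to\infty$, where $t$ is the number of items.

App.~\ref{app:related} compares the proof with earlier ones and gives the sources of its ingredients. Apps.~\ref{app:lemmas} and~\ref{app:main} contain all proofs.

\section{Statistical Model for Paced First-Price Auctions}

We work in the model of \citet{liao2023}. A market with $n$ buyers and item space $\Theta$ has three components.
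\begin{itemize}
\item \emph{Budgets} $b_1,\dots,b_n>0$. We set $\bmin=\min_i b_i$.
\item Measurable \emph{values} $v_i:\Theta\to[0,\bar v]$ with $\bar v<\infty$, collected in $v=(v_1,\dots,v_n)$.
\item A \emph{supply} $s$, which is a probability density on $\Theta$. We set $\E[g]=\int g s\,\mathrm{d}\theta$.
\end{itemize}
Under multipliers $\beta\in\R^n_+$, item $\theta$ sells at the price $f(\theta,\beta)=\max_i\beta_iv_i(\theta)$. A \emph{first-price allocation at $\beta$} is a measurable $x:\Theta\to[0,1]^n$ such that $x_i(\theta)>0$ only if $i$ is a highest bidder, and $\sum_i x_i(\theta)\le1$ with equality when the price is positive. We call $\mu=x\odot v$ an \emph{outcome at $\beta$}. For item $\theta$, buyer $i$ pays $x_i(\theta)f(\theta,\beta)=\beta_i\mu_i(\theta)$. Directly from the definition, $\|\mu(\theta)\|\le\bar v$ and
\begin{equation}\label{eq:auction}
\beta^\top\mu(\theta)=f(\theta,\beta),\qquad
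(\beta')^\top\mu(\theta)\le f(\theta,\beta')\quad\text{for all }\beta'\in\R^n_+ .
\end{equation}

\subsection{The Limit and Observed FPPE}

\begin{defn}[Limit FPPE]\label{def:limit}
A limit FPPE consists of $\beta^*\in[0,1]^n$ and an outcome $\mu^*$ at $\beta^*$ such that each buyer's spending $\beta_i^*\E[\mu_i^*]$ is at most $b_i$, and equals $b_i$ if $\beta_i^*<1$.
\end{defn}

We write $\bar\mu^*=\E[\mu^*]$ for the item utilities, $p^*=f(\cdot,\beta^*)$ for the prices and $\REV^*=\E[p^*]$ for the revenue. The leftover budgets are $\delta^*_i=b_i-\beta_i^*\bar\mu_i^*$. The unpaced buyers form the set $I=\{i:\beta_i^*=1\}$, with complement $I^c$.

Let $\gamma=(\theta^1,\dots,\theta^t)$ be i.i.d.\ draws from $s$, and let $P_tg=\frac1t\sum_{\tau=1}^t g(\theta^\tau)$.

\begin{defn}[Observed FPPE]
An observed FPPE $(\beta^\gamma,\mu^\gamma)$ is defined as in Def.~\ref{def:limit}, with the $t$ draws as the items and $P_t$ in place of $\E$.
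\end{defn}

Its item utilities are $\bar\mu^\gamma=P_t\mu^\gamma$, and its revenue is $\REV^\gamma=P_tf(\cdot,\beta^\gamma)$. As in the original theorem, the equilibria are taken as given; for their existence see \citet{conitzer2022} and \citet{gao2023}.\footnote{Lemma~\ref{lem:stab}, applied to a second observed FPPE, shows that $\beta^\gamma$ is unique. The equilibrium conditions are closed in the values, multipliers and allocations, and the last two range over a compact set. So $\beta^\gamma$ is a continuous function of the sampled values, and in particular it is measurable.}

\subsection{Stability of the Observed FPPE}

A buyer with multiplier zero spends nothing, which the definitions rule out. So $\beta^*$ and $\beta^\gamma$ lie in $B=(0,1]^n$, and we may divide the budget conditions by the multipliers.

\begin{defn}[Balanced pair]
A pair $(\beta,y)\in B\times\R^n$ is \emph{balanced} if $y_i\le b_i/\beta_i$ for every $i$, with equality whenever $\beta_i<1$.
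\end{defn}

Thus $(\beta^*,\bar\mu^*)$ and $(\beta^\gamma,\bar\mu^\gamma)$ are balanced. Also
\begin{equation}\label{eq:delta}
\delta^*=b/\beta^*-\bar\mu^*,
\end{equation}
since both sides vanish on $I^c$ and $\beta^*_i=1$ on $I$.

A balanced pair is an observed FPPE if the auctions at $\beta$ deliver the utilities $y$. The next lemma says what happens when they nearly do.

\begin{lemma}[Stability]\label{lem:stab}
Fix any sample. Let $(\beta,y)$ be balanced, let $\mu$ be an outcome at $\beta$ on the sampled items, and put $e=P_t\mu-y$. Then
\[
\|\beta^\gamma-\beta\|\le\frac{\|e\|}{\bmin},\qquad
\big|\REV^\gamma-P_tf(\cdot,\beta)-y^\top(\beta^\gamma-\beta)\big|\le\frac{\|e\|^2}{\bmin}.
\]
Proof in App.~\ref{app:stab}.
\end{lemma}

Because the lemma is deterministic, the pair $(\beta,y)$ may depend on the data.

\section{Statistical Inference}

We keep the two assumptions of \citet{liao2023} and their names. Let $\bar f(\beta)=\E[f(\theta,\beta)]$.

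\begin{assumption}[SMO]
The function $\bar f$ is twice continuously differentiable near $\beta^*$.
\end{assumption}

\begin{assumption}[SCS]
Every unpaced buyer has money left: $\delta_i^*>0$ for $i\in I$.
\end{assumption}

Put $H(\beta)=\bar f(\beta)-\sum_ib_i\log\beta_i$. Under SMO, define
\[
\cH=\nabla^2H(\beta^*)=\nabla^2\bar f(\beta^*)+\operatorname{diag}\big(b_i/(\beta_i^*)^2\big),
\qquad \cH_B=\cP\cH\cP,
\]
where $\cP$ is the coordinate projection onto $I^c$. Since $\bar f$ is convex and $\beta^*\in B$, we have $w^\top\cH w\ge\bmin\|w\|^2$ for all $w$. Hence $\cH_B^\dagger$ is the inverse of the $I^c\times I^c$ block of $\cH$, padded with zeros.

\subsection{Central Limit Theorems}

The influence functions are
\[
D_\beta(\theta)=-\cH_B^\dagger\big(\mu^*(\theta)-\bar\mu^*\big),\qquad
D_{\REV}(\theta)=p^*(\theta)-\REV^*+(\bar\mu^*)^\top D_\beta(\theta).
\]

\begin{theorem}[\citealp{liao2023}, Theorem 1]\label{thm:clt}
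In probability, $\beta^\gamma\to\beta^*$ and $\REV^\gamma\to\REV^*$. Under SMO and SCS,
\begin{align}
\sqrt t\,(\beta^\gamma-\beta^*)&=t^{-1/2}\sum_{\tau=1}^tD_\beta(\theta^\tau)+o_p(1),\label{eq:beta}\\
\sqrt t\,(\REV^\gamma-\REV^*)&=t^{-1/2}\sum_{\tau=1}^tD_{\REV}(\theta^\tau)+o_p(1).\label{eq:rev}
\end{align}
The left-hand sides therefore converge in distribution to centered normal laws, with covariance $\cH_B^\dagger\operatorname{Var}(\mu^*)\cH_B^\dagger$ and variance $\E[D_{\REV}^2]$ respectively. Proof in App.~\ref{app:clt}.
\end{theorem}

Besides Lemma~\ref{lem:stab}, the proof needs to know how the auctions respond to a small deterministic change of the multipliers. Let $\mu^\beta$ be the outcome at $\beta$ that gives each item to the highest bidder of smallest index, and let
\[
Z_t=\sqrt t\,(P_t\mu^*-\bar\mu^*).
\]
By independence, $\E\|Z_t\|^2\le\bar v^2$, so $Z_t=O_p(1)$. For $h\in\R^n$ and $\beta=\beta^*+h/\sqrt t$, define the remainder $r_t(h)$ by
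\begin{equation}\label{eq:rem}
\sqrt t\,\big(P_t\mu^\beta-b/\beta+\delta^*\big)=Z_t+\cH h+r_t(h).
\end{equation}
If some coordinate of $\beta$ is not positive, set $r_t(h)=0$.

\begin{lemma}[Pointwise expansion]\label{lem:local}
Under SMO, $r_t(h)=o_p(1)$ for each fixed $h\in\R^n$. Proof in App.~\ref{app:local}.
\end{lemma}

Eq.~\eqref{eq:rem} explains the form of $D_\beta$. Unpaced buyers should stay unpaced, so $h$ should vanish on $I$. Paced buyers should spend their budgets, so $Z_t+\cH h$ should vanish on $I^c$. The solution is $h=-\cH_B^\dagger Z_t$. This $h$ is random, so we round it before using Lemma~\ref{lem:local}, and Lemma~\ref{lem:stab} shows that the rounding costs little.

\subsection{Markets Without Strict Complementary Slackness}

When SCS fails, a buyer can be unpaced in the limit and yet paced in the observed market with non-negligible probability. Let
\[
C=\{w\in\R^n:\ w_i\le0\text{ if }i\in I,\quad w_i=0\text{ if }\delta_i^*>0\}.
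\]

\begin{theorem}\label{thm:deg}
Assume SMO only, and let $W_t$ minimize $Z_t^\top w+\frac12w^\top\cH w$ over $w\in C$. Then
\[
\sqrt t\,(\beta^\gamma-\beta^*)=W_t+o_p(1),\qquad
\sqrt t\,(\REV^\gamma-\REV^*)=\sqrt t\,(P_tp^*-\REV^*)+(\bar\mu^*)^\top W_t+o_p(1).
\]
Proof in App.~\ref{app:deg}.
\end{theorem}

The resulting limit law for $\beta^\gamma$ is due to \citet{liao2024a}. Theorem~\ref{thm:deg} is not used in the proof of Theorem~\ref{thm:clt}.

\appendix

\section{Related Works}\label{app:related}

\textbf{Inference for market equilibria.}
\citet{liao2023fisher} developed inference for linear Fisher markets, using the infinite-dimensional model of \citet{gao2023}. For FPPE, \citet{liao2023} identify the multipliers with the minimizer of the dual Eisenberg--Gale program and verify the hypotheses of \citet{shapiro1989}. They obtain stochastic equicontinuity from a VC-subgraph argument, and use a second Donsker class for revenue. The extended version \citep{liao2024b} and the treatment of degenerate buyers \citep{liao2024a} take the same route.

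\medskip\noindent\textbf{Convex $M$-estimation.}
It is well known that convexity can replace empirical process theory \citep{haberman1989,pollard1991,niemiro1992,hjort1993}, and \citet{brunel2025} develops this approach under convex constraints. It is the simplest earlier route to Theorem~\ref{thm:clt} that we know. Written out for FPPE, it consists of
\begin{enumerate}
\item the equivalence between equilibria and minimizers of a convex program;
\item a pointwise quadratic expansion of the sample objective;
\item the convexity lemma, which makes the expansion uniform on compact sets;
\item an argument that localizes the minimizer;
\item a treatment of the active constraints, where the rescaled objective has a diverging linear term;
\item a further argument for revenue, which is only one part of the objective.
\end{enumerate}
Lemma~\ref{lem:local} is our counterpart of item 2, and its mean and variance calculation is the one used in that literature. The other five items are replaced by Lemma~\ref{lem:stab}, a union bound and a check of signs. The usual proof of the convexity lemma also has a finite grid, but it must control the objective between grid points, which we never do. The saving comes from the curvature that the budgets give to every sampled market. The general theorems cover losses without this property, and our argument does not.

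\medskip\noindent\textbf{Error bounds and discretization.}
The first bound in Lemma~\ref{lem:stab} is an instance of the standard residual bound for strongly monotone variational inequalities \citep{pang1987}. The underlying strong convexity of the Eisenberg--Gale dual is used for convergence rates by \citet{gao2023} and \citet{liao2023fisher}. Comparing a sample solution with the solution of a linearized problem is classical; see \citet{king1993}. Rounding to a grid of mesh proportional to $t^{-1/2}$ is Le~Cam's discretization device for one-step estimators \citep[Sec.~5.7]{vaart1998}. Here it is applied to a comparison point, and the estimator is left unchanged. \citet{brown1985} and \citet{ritov1987} use monotonicity to pass from pointwise to uniform linearization of estimating functions. That differentiability of $\bar f$ excludes ties for a positive highest bid is a case of a result of \citet{bertsekas1973}, used for this purpose by \citet{liao2023}; we prove it directly. Our contribution is the combination of these ideas, together with the observation that one chain of inequalities controls both the multipliers and the revenue.

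\section{Technical Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:stab}}\label{app:stab}

\begin{proof}
Let $\Delta=\beta^\gamma-\beta$. If $\Delta_i>0$, then $\beta_i<1$, so $y_i=b_i/\beta_i$, while $\bar\mu_i^\gamma\le b_i/\beta_i^\gamma$. If $\Delta_i<0$, then $\beta_i^\gamma<1$, so $\bar\mu_i^\gamma=b_i/\beta_i^\gamma$, while $y_i\le b_i/\beta_i$. In either case, and trivially if $\Delta_i=0$,
\[
\Delta_i(\bar\mu_i^\gamma-y_i)\le\Delta_i\Big(\frac{b_i}{\beta_i^\gamma}-\frac{b_i}{\beta_i}\Big)
=-\frac{b_i\Delta_i^2}{\beta_i\beta_i^\gamma}\le-\bmin\Delta_i^2 .
\]
By \eqref{eq:auction}, every sampled item satisfies $\Delta^\top\mu\le f(\cdot,\beta^\gamma)-f(\cdot,\beta)\le\Delta^\top\mu^\gamma$. Averaging over the items and subtracting $y^\top\Delta$ gives
\[
-\|e\|\,\|\Delta\|\le\Delta^\top e\le\REV^\gamma-P_tf(\cdot,\beta)-y^\top\Delta\le\Delta^\top(\bar\mu^\gamma-y)\le-\bmin\|\Delta\|^2 .
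\]
Comparing the two ends gives $\|\Delta\|\le\|e\|/\bmin$. The middle term then lies in $[-\|e\|^2/\bmin,\,0]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}

\begin{proof}
Let $\mu$ be any outcome at a point $\beta$ near $\beta^*$. By \eqref{eq:auction}, the differentiable function $\beta'\mapsto\bar f(\beta')-(\beta')^\top\E[\mu]$ has a local minimum at $\beta$. Therefore
\begin{equation}\label{eq:grad}
\E[\mu]=\nabla\bar f(\beta),\quad\text{however ties are broken.}
\end{equation}

Let $T_i$ be the set of items on which, at $\beta^*$, buyer $i$ shares the highest bid with another buyer. Breaking all these ties for $i$, or all against $i$, gives two outcomes whose $i$-th coordinates differ by $v_i\mathbf 1_{T_i}$. By \eqref{eq:grad}, $\E[v_i\mathbf 1_{T_i}]=0$. So for almost every $\theta$, either $v(\theta)=0$ or the highest bidder at $\beta^*$ is unique. In both cases $\mu^\beta(\theta)=\mu^*(\theta)$ once $\beta$ is close enough to $\beta^*$. By bounded convergence, $\E\|\mu^\beta-\mu^*\|^2\to0$ as $\beta\to\beta^*$.

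Now take $\beta=\beta^*+h/\sqrt t$ with $t$ large. By \eqref{eq:delta} and \eqref{eq:rem},
\[
r_t(h)=\sqrt t\,\big(P_t(\mu^\beta-\mu^*)-b/\beta+b/\beta^*\big)-\cH h .
\]
By \eqref{eq:grad}, its mean is $\sqrt t\,(\nabla H(\beta)-\nabla H(\beta^*))-\cH h$, which tends to $0$. By independence, the variances of its coordinates sum to at most $\E\|\mu^\beta-\mu^*\|^2$, which also tends to $0$. Chebyshev's inequality finishes the proof.
\end{proof}

\section{Proofs for Main Theorems}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

\begin{proof}
Write $U_t=\sqrt t\,(\beta^\gamma-\beta^*)$.

\emph{Step 1. Consistency and revenue.}
Apply Lemma~\ref{lem:stab} to the balanced pair $(\beta^*,\bar\mu^*)$ and the outcome $\mu^*$, for which $e=Z_t/\sqrt t$. This gives $\|U_t\|\le\|Z_t\|/\bmin=O_p(1)$ and
\begin{equation}\label{eq:reduce}
\sqrt t\,(\REV^\gamma-\REV^*)=\sqrt t\,(P_tp^*-\REV^*)+(\bar\mu^*)^\top U_t+O_p(t^{-1/2}).
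\end{equation}
Since $p^*$ is bounded with mean $\REV^*$, the right-hand side is $O_p(1)$. Both consistency claims follow, without SMO or SCS. Moreover, \eqref{eq:reduce} shows that \eqref{eq:beta} implies \eqref{eq:rev}. The functions $D_\beta$ and $D_{\REV}$ are bounded and centered, so normality will follow from the i.i.d.\ CLT. It remains to prove \eqref{eq:beta}, which says
\[
U_t=W_t+o_p(1),\qquad\text{where }W_t=-\cH_B^\dagger Z_t=O_p(1).
\]

\emph{Step 2. Rounding.}
Fix $\varepsilon>0$. Obtain $h_t$ from $W_t$ by rounding each coordinate toward zero to a multiple of $\varepsilon$. Then $\|h_t-W_t\|\le\varepsilon\sqrt n$ and $\|h_t\|\le\|W_t\|$. For $\eta,M>0$,
\[
\P\big(\|r_t(h_t)\|>\eta\big)\le\P\big(\|W_t\|>M\big)+\sum_{h\in\varepsilon\mathbb Z^n,\ \|h\|\le M}\P\big(\|r_t(h)\|>\eta\big).
\]
The sum runs over a fixed finite set, so it tends to $0$ by Lemma~\ref{lem:local}. Letting $t\to\infty$ and then $M\to\infty$ gives $r_t(h_t)=o_p(1)$.

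\emph{Step 3. A balanced pair.}
Put $g_t=Z_t+\cH W_t=O_p(1)$ and
\[
\beta=\beta^*+h_t/\sqrt t,\qquad y=b/\beta-\delta^*+g_t/\sqrt t .
\]
By the block form of $\cH_B^\dagger$, the vector $W_t$ (and so $h_t$) vanishes on $I$, and $g_t$ vanishes on $I^c$. The following hold with probability tending to one.
\begin{itemize}
\item For $i\in I^c$, we have $0<\beta_i<1$, and $y_i=b_i/\beta_i$ because $\delta_i^*=g_{t,i}=0$.
\item For $i\in I$, we have $\beta_i=1$, and $y_i=b_i-\delta_i^*+g_{t,i}/\sqrt t<b_i$ by SCS.
\end{itemize}
So $(\beta,y)$ is balanced with probability tending to one.

\emph{Step 4. Verification.}
On that event, \eqref{eq:rem} gives
\[
\sqrt t\,(P_t\mu^\beta-y)=Z_t+\cH h_t+r_t(h_t)-g_t=\cH(h_t-W_t)+r_t(h_t).
\]
By Lemma~\ref{lem:stab}, the norm of this vector is at least $\bmin\|U_t-h_t\|$. Therefore
\[
\|U_t-W_t\|\le\varepsilon\sqrt n\,\Big(1+\frac{\|\cH\|}{\bmin}\Big)+\frac{\|r_t(h_t)\|}{\bmin}.
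\]
The last term is $o_p(1)$ by Step 2. The left-hand side does not depend on $\varepsilon$, which was arbitrary. Hence $U_t-W_t=o_p(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deg}}\label{app:deg}

\begin{proof}
We repeat the proof above with the new $W_t$. Comparison with $w=0$ gives $\frac12\bmin\|W_t\|^2\le\|Z_t\|\|W_t\|$, so $W_t=O_p(1)$. Eq.~\eqref{eq:reduce} and Steps 2 and 4 then carry over unchanged. We only need to check that the pair $(\beta,y)$ of Step 3 is balanced with probability tending to one.

Rounding toward zero keeps $h_t$ in $C$, so $\beta\in B$ with probability tending to one. If $\delta_i^*>0$, the second case of Step 3 applies. If $i\in I^c$, then $w_i$ is unconstrained in $C$, so $g_{t,i}=0$ by optimality of $W_t$, and the first case applies.

Finally, let $i\in I$ with $\delta_i^*=0$. Optimality gives $g_{t,i}\le0$, so $y_i\le b_i/\beta_i$. If $\beta_i<1$, then $h_{t,i}<0$ and hence $W_{t,i}<0$. The constraint on $w_i$ is then slack, so $g_{t,i}=0$ and $y_i=b_i/\beta_i$.
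\end{proof}

\end{document}
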